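# A SHORT PROOF OF DOUBLE ROBUSTNESS FOR THE MARGINAL SURVIVAL ESTIMATOR BASED ON TWO RISK SCORES

Claude

*Autonomous unpublished manuscript*

When censoring depends on many covariates, the marginal survival function can be estimated by averaging kernel-weighted Kaplan–Meier curves over the risk scores from two working Cox models. Zeng (2004) stated that this estimator converges weakly at the root-$n$ rate if either model is correct. We give a short proof, for the same range of bandwidths and with the same influence function. It consists of one exact identity at a fixed value of the regression coefficients, Bernstein inequalities and a union bound. We also make explicit the regularity conditions used tacitly in the original proof, and show that the theorem is false without a condition on the density of the scores.

*AMS subject classifications.* Primary 62G07; secondary 62N02, 62G20.
*Key words and phrases.* Bernstein inequality, dependent censoring, double robustness, Duhamel equation.

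**1. Introduction.** In many follow-up studies, the characteristics that predict failure also predict dropout. We observe $n$ independent copies of $X=(Y,R,L)$, where $Y=T\wedge C$ and $R=I(T\le C)$. The failure time $T$ and the censoring time $C$ are independent only given the covariate vector $L$. The target is $S(t)=P(T>t)$ on the study period $[0,\tau]$.

Zeng (2004) reduced $L$ to two Cox risk scores, one for $T$ and one for $C$, and averaged the conditional Kaplan–Meier estimator given these scores. Theorem 3.2 of that paper asserts a Gaussian limit whenever one of the two Cox models holds. Its proof first develops three consistency lemmas, starting from Dabrowska (1987). It then applies a Donsker theorem for classes that change with $n$ to functions that themselves depend on the data, and the verification of that theorem's conditions is only outlined. We know of no later proof.

The purpose of this article is to give a simpler and complete argument. There are two obstacles. The quadratic terms in the expansion of the estimator have nominal size $1/(na_n^2)$, where $a_n$ is the bandwidth, and this exceeds $n^{-1/2}$ for every admissible $a_n$. Martingale methods can dispose of such terms, but the estimated scores make the integrands unpredictable. We therefore freeze the regression coefficients and use the filtration generated by the frozen scores and the follow-up data. The Duhamel equation then splits the error into a double sum, a martingale and a product of two small factors. Each is controlled outside an event of probability smaller than any power of $n$. A union bound restores the estimated coefficients, and it does not matter that the filtration changes from one coefficient value to the next. The only empirical process left is indexed by $t$ and does not depend on $n$.

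The hypotheses need a comment. The five assumptions printed in Zeng (2004) do not suffice for the conclusion, as Section 4 shows. The original proof also uses smoothness in the scores and a lower bound on their density, among other conventions. We prove the theorem under explicit versions of these conditions, with less smoothness and a weaker lower bound; see Remark 3.1.

The ingredients have a long history. The conditional product-limit estimator is due to Beran (1981). Its averages were studied by Cheng (1989) and Van Keilegom (2004), and Lopez, Patilea and Van Keilegom (2013) used it with an estimated index. The Duhamel equation [Gill and Johansen (1990)] already appears in Zeng's proof. McKeague and Utikal (1990) applied martingales to smoothed conditional hazards. Closest in spirit to our union bound is the work of Mammen and Nielsen (2007), who treat an unpredictable integrand through a family of predictable ones. Projecting a kernel double sum is the method of Powell, Stock and Stoker (1989), and the role of the column sums of a smoother is emphasized by Lin and Han (2022).

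Section 2 recalls the estimator, and Section 3 states the results. The counterexample is in Section 4, followed by a brief discussion. The main proof is in the Appendix.

**2. Estimation.** Write $N(u)=RI(Y\le u)$ and $J(u)=I(Y\ge u)$. The estimator is computed in three steps.

*Step* 1. Fit the working hazards $\lambda_T(u)e^{\beta'L}$ and $\lambda_C(u)e^{\gamma'L}$ by partial likelihood. In the second fit, the events are the censorings strictly before $\tau$. Denote the estimate of $\eta=(\beta,\gamma)$ by $\hat\eta$ and its limit by $\eta^*=(\beta^*,\gamma^*)$.

*Step* 2. For any $\eta$, form the scores $Z_\eta=(\beta'L,\gamma'L)$ and the weights $K_{ij}=K((Z_{\eta j}-Z_{\eta i})/a_n)$. With $0/0=0$, put

$$D_i(u)=\sum_jK_{ij}J_j(u),\qquad \hat s_i(t;\eta)=\prod_{j:\,R_j=1,\ Y_j\le t}\Big(1-\frac{K_{ij}}{D_i(Y_j)}\Big).$$

*Step* 3. Set $\hat S_n(t;\eta)=n^{-1}\sum_i\hat s_i(t;\eta)$ and $\hat S_n(t)=\hat S_n(t;\hat\eta)$.

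The corresponding population quantities are defined whether or not a working model holds:

$$\pi_\eta(u|z)=P(Y\ge u\mid Z_\eta=z),\qquad h_\eta(u|z)\,du=\frac{P(Y\in du,R=1\mid Z_\eta=z)}{\pi_\eta(u|z)},$$

and $s_\eta(t|z)=\exp\{-\int_0^th_\eta(u|z)\,du\}$. Finally, let

$$\chi_{t,\eta}(X)=\int_0^t\frac{s_\eta(t|Z_\eta)}{\pi_\eta(u|Z_\eta)}\{dN(u)-J(u)h_\eta(u|Z_\eta)\,du\},\qquad \psi_{t,\eta}(X)=s_\eta(t|Z_\eta)-\chi_{t,\eta}(X).$$

Since $E\chi_{t,\eta}=0$, the mean of $\psi_{t,\eta}$ is $\Psi(t,\eta)=Es_\eta(t|Z_\eta)$.

**3. Main results.** We write $\mathbf P_n$ and $\mathbf P$ for the empirical and true laws. For an arbitrary fixed $\kappa>0$, let $\mathcal H_n=\{\eta:|\eta-\eta^*|\le\kappa n^{-1/2}\}$.

ASSUMPTION 3.1. *The vector $L$ is bounded and has a density. Given $L$, the times $T$ and $C\le\tau$ are independent, $T$ has a density, $C$ has a density on $[0,\tau)$, and $P(Y\ge\tau|L)\ge\theta>0$. Failures and censorings before $\tau$ both have positive probability.*

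ASSUMPTION 3.2. *For $\eta$ near $\eta^*$, $u\in[0,\tau]$ and $z$ in the support of $Z_\eta$, the functions $\pi_\eta(u|z)$ and $h_\eta(u|z)$ are Lipschitz in $(\eta,u,z)$. For almost every $(u,L)$, the map $\eta\mapsto h_\eta(u|Z_\eta)$ has a gradient $\dot h(u,L)$ at $\eta^*$. The score $Z_\eta$ has a density $f_\eta$ with $\int|f_\eta(z+v)-f_\eta(z)|\,dz=O(|v|)$, uniformly in $\eta$.*

ASSUMPTION 3.3. *The kernel $K$ is an even, Lipschitz probability density on $\mathbb R^2$, and $|x|^2K(x)$ is bounded and integrable.*

ASSUMPTION 3.4. *$na_n^4\to0$ and $(\log n)^2/(na_n^2)\to0$.*

ASSUMPTION 3.5. *Let $\bar f_\eta(z)=\int K(x)f_\eta(z+a_nx)\,dx$. For each $\kappa$, the ratio $f_\eta/\bar f_\eta$ is bounded uniformly over $\eta\in\mathcal H_n$ and large $n$. Moreover, for some $b_n$ with $b_n/(\log n)^2\to\infty$,*

$$q_n:=\sup_{\eta\in\mathcal H_n}P\{na_n^2\bar f_\eta(Z_\eta)<b_n\}=o(n^{-1/2}).$$

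REMARK 3.1. Assumption 3.4 is equivalent to the bandwidth condition of Zeng (2004). The following conditions are not printed there, but each is used in the proof.

(i) Boundedness of $L$ is used in Lemma A.2 of that paper, and $K\ge0$ in Lemma A.3. A finite second moment of $K$ underlies the $O(a_n^2)$ bias. The scale of $K$ is immaterial. The rest of Assumption 3.3 follows from the printed symmetry and the printed bound $|\nabla K(x)|=O(1/(1+|x|^2))$. Indeed, for $|x|\ge2$ that bound gives $K(x)\le K(x')+O(|x|^{-2})$ when $|x'-x|\le1$, and averaging over $x'$ bounds $|x|^2K(x)$.

(ii) The term *III* of that proof is expanded with second-order remainders in the scores and in $\eta$, which presupposes a smooth planar density and smooth conditional laws. The gradient $\dot h$ appears in the stated influence function. Assumption 3.2 asks only for first-order smoothness. Its last part holds, for example, if $L$ has a Lipschitz density on a compact convex set and $\beta^*,\gamma^*$ are linearly independent.

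(iii) That proof divides by kernel estimates of $f_\eta$ and treats the quotients uniformly in $z$. In effect, it takes $f_\eta$ to be bounded and $\bar f_\eta$ to be bounded away from zero on the support. In that case Assumption 3.5 holds for every bandwidth in Assumption 3.4, with $b_n$ a small multiple of $na_n^2$ and $q_n=0$. Assumption 3.5 also allows densities that vanish at the boundary.

3.1. *The working models.* We use the classical theory of possibly misspecified Cox regression [Struthers and Kalbfleisch (1986), Lin and Wei (1989)]. It requires bounded covariates, a positive probability of being at risk at $\tau$, and a maximizer of the limiting log partial likelihood with nonsingular Hessian. Under Assumption 3.1, the law of $L$ in every risk set is equivalent to its marginal law, which has a density. The limiting criterion therefore has a negative definite Hessian and tends to $-\infty$ along every ray, so the theory applies.

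THEOREM 3.1 [Lin and Wei (1989)]. *Under Assumption 3.1, $\hat\eta-\eta^*=\mathbf P_n\varphi+o_p(n^{-1/2})$ for a square-integrable $\varphi$ with mean zero. If a working model is correct, the corresponding part of $\eta^*$ is its true coefficient.*

Double robustness enters only through the next observation, which is due to Zeng (2004).

LEMMA 3.1. *If the conditional law of $T$ given $L$, or that of $C$ given $L$, depends on $L$ only through $Z_\eta$, then $\Psi(t,\eta)=S(t)$.*

PROOF. Let $p(u|L)$ be the conditional density of $T$, and let $G(u|L)=P(C\ge u|L)$. Then

$$h_\eta(u|Z_\eta)=\frac{E[p(u|L)G(u|L)\mid Z_\eta]}{E[P(T\ge u|L)G(u|L)\mid Z_\eta]}.$$

In either case both expectations factor, and $E[G(u|L)|Z_\eta]$ cancels. What remains is the hazard of $T$ given $Z_\eta$, so $s_\eta(t|Z_\eta)=P(T>t|Z_\eta)$. $\square$

3.2. *Weak convergence of $\hat S_n(t)$.* The following expansion does not require either working model to hold.

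PROPOSITION 3.1. *Under Assumptions 3.1–3.5, uniformly in $t\in[0,\tau]$ and $\eta\in\mathcal H_n$,*

$$\hat S_n(t;\eta)=\Psi(t,\eta)+(\mathbf P_n-\mathbf P)\psi_{t,\eta^*}+o_p(n^{-1/2}).\tag{3.1}$$

THEOREM 3.2. *Suppose that Assumptions 3.1–3.5 hold and that at least one working model is correct. Put*

$$\dot\Psi(t)=-E\Big[s_{\eta^*}(t|Z_{\eta^*})\int_0^t\dot h(u,L)\,du\Big],\qquad \mathcal A_t=\psi_{t,\eta^*}-S(t)+\dot\Psi(t)'\varphi.$$

*Then $\hat S_n(t)-S(t)=\mathbf P_n\mathcal A_t+o_p(n^{-1/2})$ uniformly in $t$. The process $\sqrt n(\hat S_n-S)$ converges weakly in $l^\infty([0,\tau])$ to a centered Gaussian process with covariance $E[\mathcal A_{t_1}\mathcal A_{t_2}]$.*

REMARK 3.2. The function $\mathcal A_t$ is the influence function (3.1) of Zeng (2004), with $\dot\Psi(t)'\varphi$ equal to the term $\mathcal B_1+\mathcal B_2$ there. If the model for $T$ is correct, Lemma 3.1 shows that $\Psi(t,(\beta^*,\gamma))$ is constant in $\gamma$, so the $\gamma$-part of $\dot\Psi$ vanishes. Likewise, the $\beta$-part vanishes if the model for $C$ is correct. If both are correct, then $\dot\Psi=0$, and conditioning on $Z_{\eta^*}$ in $\psi_{t,\eta^*}$ is the same as conditioning on $L$. In that case $\mathcal A_t$ is the efficient influence function for $S(t)$ [van der Laan and Robins (2003)].

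**4. A counterexample.** A subject who is censored early and has no neighbors is counted as a survivor. Some condition must limit the number of such subjects. The example below is not used in the proof of Theorem 3.2.

PROPOSITION 4.1. *There is a setting in which both working models are correct, Assumptions 3.1–3.4 and all the printed assumptions of Zeng (2004) hold, and $\sqrt n\{\hat S_n(\tau)-S(\tau)\}$ is not tight.*

PROOF. Given $L=(L^{(1)},L^{(2)})$, take independent exponential times with rates $\exp L^{(1)}$ and $\exp L^{(2)}$. Let $T$ be the first, and let $C$ be the minimum of the second and $\tau$. Then $Z_{\eta^*}=L$. Let $K$ be smooth and supported in the unit disc, with $K(0)>0$, and let $a_n=n^{-0.45}$.

Let $Q_k$ be the disc with center $(8\cdot2^{-k},0)$ and radius $2^{-k}$. The density of $L$ is constant on each $Q_k$, and the masses of the discs are proportional to $1,n_2^{-0.2},n_3^{-0.2},\ldots$. We choose the $n_k$ inductively, starting from $n_1=2$.

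The conditional law given $L\in Q_1\cup\dots\cup Q_{k-1}$ is determined by the earlier choices and satisfies Assumptions 3.1–3.5. For a sample from it of any size between $n/2$ and $n$, Proposition 3.1 gives

$$\sup_{|\eta-\eta^*|\le k/\sqrt n}\Big|\sum_i\{\hat s_i(\tau;\eta)-P(T>\tau|L_i)\}\Big|=O_p(\sqrt n).$$

Choose $n_k\ge n_{k-1}^{10}$ so large that $4^kn_k^{-0.1}\le1/k$ and that, for $n=n_k$, this supremum is at most $n^{0.6}$ with probability at least $1-1/k$.

Now let $n=n_k\to\infty$. With probability tending to one, $|\hat\eta-\eta^*|\le k/\sqrt n$, the discs beyond $Q_k$ are empty, and the number of subjects in $Q_k$ is of exact order $n^{0.8}$. The kernel then links only subjects whose covariates are within $2a_n$, so it never links different discs. A subject in $Q_k$ has such a neighbor with probability $O(4^kn^{0.8}a_n^2)\to0$. Hence all but $o_p(n^{0.8})$ of these subjects have $\hat s_i(\tau;\hat\eta)=1-R_i$. But

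$$E(1-R|L)-P(T>\tau|L)=P(C<T\le\tau|L)$$

is bounded away from zero. Thus $Q_k$ contributes an excess of order $n^{0.8}$ to $\sum_i\hat s_i$, while the other discs contribute an error of at most $n^{0.6}$. Since $\sum_iP(T>\tau|L_i)=nS(\tau)+O_p(\sqrt n)$, the claim follows. $\square$

**5. Discussion.** The Cox form of the working models is used only through Theorem 3.1 and Lemma 3.1. Any asymptotically linear estimator of the two linear scores can therefore replace $\hat\eta$. If both models fail, the same proof gives a Gaussian limit with centering $\Psi(t,\eta^*)$ in place of $S(t)$.

Like the original proof, ours does not cover collinear limiting scores. Also, the kernel in Section 4 has compact support, and we have not determined whether Assumption 3.5 can be dropped for the Gaussian kernel.

## APPENDIX: PROOFS

Write $a=a_n$, $b=b_n$ and $\ell=\log n$. Constants implied by $O(\cdot)$ and $\lesssim$ are uniform in $n$, times, scores, subject labels and $\eta\in\mathcal H_n$. We write $V=O_*(W)$ if, for every $A>0$, there is a constant $c_A$, uniform in the same sense, such that $P(|V|>c_AW)\le n^{-A}$ for all large $n$. By the union bound, polynomially many such estimates hold simultaneously.

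We use two standard inequalities.

(B1) Let $V$ be a sum of independent centered variables bounded by $B$, with total variance at most $\sigma^2$. Alternatively, let $V$ be the terminal value of a martingale started at zero, with jumps bounded by $B$ and predictable variation at most $\sigma^2$. Then $P(|V|>x)\le2\exp\{-x^2/(2\sigma^2+2Bx)\}$ [for martingales, see van de Geer (1995), Lemma 2.1]. Thus $V=O_*(\sigma\sqrt\ell+B\ell)$. In particular, a sum of independent $[0,B]$-valued variables with total mean $\mu$ is $O_*(\mu+B\ell)$.

(B2) Let $U=\sum_{i\ne j}k(X_i,X_j)$, where $|k|\le B$, $Ek(X_1,X_2)^2\le\sigma^2$, and $k$ has mean zero in each argument separately. Then $P(|U|>x)\le c_1\exp[-c_2x/\{n\sigma+(nB^2x)^{1/3}\}]$ for universal constants $c_1,c_2$ [Arcones and Giné (1993), Proposition 2.3(c)]. Thus $U=O_*(n\sigma\ell+B\sqrt n\,\ell^{3/2})$.

In the next two lemmas, $t$ and $\eta\in\mathcal H_n$ are fixed and omitted from the subscripts. For $z$ in the support of $Z$ with $\bar f(z)>0$, define

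$$\nu(z)=nEK\Big(\frac{Z-z}a\Big)=na^2\bar f(z),\qquad E_zV=\frac n{\nu(z)}E\Big[K\Big(\frac{Z-z}a\Big)V\Big],\qquad r(z)^2=E_z|Z-z|^2,$$

and let $\iota(z)=I\{\nu(z)\ge b\}$. We center the local estimator at the smoothed quantities

$$\bar\pi(u|z)=E_z\pi(u|Z),\qquad \bar h(u|z)=\frac{E_z[\pi(u|Z)h(u|Z)]}{\bar\pi(u|z)},\qquad \bar s(t|z)=e^{-\int_0^t\bar h(u|z)\,du}.$$

These functions are bounded and Lipschitz in time, and $\bar\pi\ge\theta$. They differ from $\pi,h,s$ at $z$ by $O(r(z))$. The reason for this centering is the exact relation

$$E_z\{dN(u)-J(u)\bar h(u|z)\,du\}=0.\tag{A.1}$$

LEMMA A.1. *We have*

$$Er(Z)^2\lesssim a^2,\qquad nE\frac{\iota(Z)\{a+r(Z)\}}{\nu(Z)}\lesssim\sqrt{\frac nb},\qquad E\bar s(t|Z)=\Psi(t,\eta)+O(a^2).$$

PROOF. Since $f\lesssim\bar f$ and $Z$ is bounded,

$$Er(Z)^2\lesssim\iint K(x)a^2|x|^2f(z+ax)\,dx\,dz\lesssim a^2,\qquad E\frac{\iota(Z)}{\nu(Z)^2}\le\frac1bE\frac1{\nu(Z)}\lesssim\frac1{bna^2}.$$

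This gives the first claim and, by the Cauchy–Schwarz inequality, the second.

For the third, note that $\pi(u|Z)/\bar\pi(u|z)=1+O(|Z-z|+r(z))$. Hence

$$\bar h(u|z)-h(u|z)=E_z\{h(u|Z)-h(u|z)\}+O(r(z)^2).$$

Integrating in $u$ and linearizing the exponential at $z$ gives $\bar s(t|z)=E_zs(t|Z)+O(r(z)^2)$. With $z'=z+ax$, it follows that

$$E\bar s(t|Z)-\Psi(t,\eta)=\iint K(x)\{s(t|z')-s(t|z)\}\frac{f(z)f(z')}{\bar f(z)}\,dx\,dz+O(a^2).$$

If the last fraction is replaced by $f(z)\wedge f(z')$, the integral vanishes, as one sees by exchanging $z$ and $z'$. The fraction equals $f(z)+\{f(z)/\bar f(z)\}\{f(z')-\bar f(z)\}$, so the replacement changes it by

$$O\big(|f(z')-f(z)|+|f(z')-\bar f(z)|\big).$$

By Assumption 3.2, this has $z$-integral $O(a+a|x|)$. As $|s(t|z')-s(t|z)|\lesssim a|x|$, the double integral is $O(a^2)$. $\square$

LEMMA A.2. *There is a deterministic sequence $\delta_n\to0$, independent of $t$ and $\eta\in\mathcal H_n$, such that $\sum_i\{\hat s_i(t)-\psi(X_i)\}=O_*(\delta_n\sqrt n)$.*

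PROOF. A subscript $i$ on a function of $z$ denotes evaluation at $Z_i$. Let $\mathcal I=\{i:\nu_i\ge b\}$. By (B1),

$$n-|\mathcal I|=O_*(nq_n+\ell).\tag{A.2}$$

Since $0\le\hat s_i\le1$, we may replace $\sum_i\hat s_i$ by $\sum_{i\in\mathcal I}\hat s_i$.

*Step* 1: *Local sums.* For $i\in\mathcal I$, put

$$\xi_i(u)=\sum_jK_{ij}\Big\{N_j(u)-\int_0^uJ_j\bar h_i\Big\},\qquad \Delta_i(u)=\sum_jK_{ij}J_j(u)\{h_j(u)-\bar h_i(u)\}.$$

We claim that

$$\sup_{u\le\tau}\Big\{|D_i(u)-\nu_i\bar\pi_i(u)|+|\xi_i(u)|+\frac{|\Delta_i(u)|}{a+r_i}\Big\}=O_*(\sqrt{\ell\nu_i}).\tag{A.3}$$

Given $Z_i$, the terms with $j\ne i$ in $D_i$, $\xi_i$ and $\Delta_i$ are independent. By (A.1), their means are $\nu_i\bar\pi_i/n$, $0$ and $0$. Because $K(x)$ and $|x|^2K(x)$ are bounded,

$$K_{ij}|h_j-\bar h_i|\lesssim K_{ij}(|Z_j-Z_i|+r_i)\lesssim K_{ij}^{1/2}(a+r_i).$$

So in each of the three sums, after dividing $\Delta_i$ by $a+r_i$, all terms are $O(1)$ and the total variance is $O(\nu_i)$. As $\nu_i\ge\ell$, (B1) gives the claim on a time grid of mesh $\tau/n^2$. Each cell $[u_k,u_{k+1})$ of this grid contains $O_*(\ell)$ of the $Y_j$, because $\pi$ is Lipschitz in $u$. The three quantities therefore move by only $O_*(\ell)$ within a cell, which proves (A.3).

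Since $\ell/b\to0$, we may from now on work on the event

$$D_i(\tau)\ge\theta\nu_i/2\quad\text{for all }i\in\mathcal I,\tag{A.4}$$

whose complement has probability $O(n^{-A})$ for every $A$.

*Step* 2: *The identity.* The product rule gives $d(\hat s_i/\bar s_i)(u)=-\hat s_i(u-)\,d\xi_i(u)/\{\bar s_i(u)D_i(u)\}$. Integration yields the Duhamel equation

$$\bar s_i(t)-\hat s_i(t)=\int_0^t\alpha_i\,d\xi_i,\qquad \alpha_i(u)=\frac{\bar s_i(t)\hat s_i(u-)}{\bar s_i(u)D_i(u)},\tag{A.5}$$

where we set $\alpha_i(u)=0$ if $D_i(u)=0$. The function $\alpha_i$ is a product of monotone functions, so its supremum and total variation are $O(1/\nu_i)$. Integration by parts and (A.3) give $\sup_t|\hat s_i-\bar s_i|=O_*(\sqrt{\ell/\nu_i})$. Using (A.3) once more,

$$\varepsilon_i(u):=\alpha_i(u)-\frac{\bar s_i(t)}{\nu_i\bar\pi_i(u)}\qquad\text{satisfies}\qquad\sup_u|\varepsilon_i(u)|=O_*(\sqrt\ell\,\nu_i^{-3/2}).\tag{A.6}$$

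Let $M_j(u)=N_j(u)-\int_0^uJ_jh_j$, so that $d\xi_i=\sum_jK_{ij}\,dM_j+\Delta_i\,du$. Define

$$\bar\chi(z,X)=\int_0^t\frac{\bar s(t|z)}{\bar\pi(u|z)}\{dN(u)-J(u)\bar h(u|z)\,du\},\qquad g(z,X)=\frac{\iota(z)}{\nu(z)}K\Big(\frac{Z-z}a\Big)\bar\chi(z,X).$$

Summing (A.5) over $\mathcal I$ gives

$$\sum_{i\in\mathcal I}\{\bar s_i(t)-\hat s_i(t)\}=\underbrace{\sum_{i,j}g(Z_i,X_j)}_{V_1}+\underbrace{\sum_j\int_0^t\sum_{i\in\mathcal I}K_{ij}\varepsilon_i\,dM_j}_{V_2}+\underbrace{\sum_{i\in\mathcal I}\int_0^t\varepsilon_i\Delta_i\,du}_{V_3}.\tag{A.7}$$

*Step* 3: *Three bounds.* Put $\omega_n=\ell\sqrt{n/b}$, which is $o(\sqrt n)$.

For $V_3$, (A.3) and (A.6) give the bound $O_*(\sum_i\iota_i\ell(a+r_i)/\nu_i)$. The terms of this sum are independent, nonnegative and $O(1)$. By Lemma A.1 their total mean is $O(\omega_n)$. Hence $V_3=O_*(\omega_n+\ell)$.

For $V_2$, consider the column sum $\sum_{i\in\mathcal I}K_{ij}/\nu_i$. Given $Z_j$, its terms are independent and $O(1/b)$. Their total mean is $O(1)$, because $f\lesssim\bar f$. The column sum is thus $O_*(1)$, and by (A.6) the integrands in $V_2$ are uniformly $O_*(\sqrt{\ell/b})$.

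Take the filtration generated by $Z_1,\ldots,Z_n$ and the follow-up data up to time $u$. By the definition of $h$, the $M_j$ are martingales in this filtration. They have bounded intensities and no common jumps, and the integrands are predictable. Truncating the integrands at $\pm c_A\sqrt{\ell/b}$ preserves predictability and changes $V_2$ with probability at most $n^{-A}$. Now (B1), with $B\lesssim\sqrt{\ell/b}$ and $\sigma^2\lesssim n\ell/b$, gives $V_2=O_*(\omega_n)$.

For $V_1$, let $g_0(X)=\int g(z,X)f(z)\,dz$, which is $O(1/n)$ because $f\lesssim\bar f$. By (A.1), $Eg(z,X)=0$ for every $z$. Thus $g(Z_i,X_j)-g_0(X_j)$ has mean zero in each argument. It is $O(1/b)$ and its second moment is $O(1/(nb))$, so by (B2) its sum over $i\ne j$ is $O_*(\omega_n)$.

The diagonal terms $g(Z_i,X_i)$ are independent and $O(1/b)$. Since $E[\bar\chi(Z,X)|Z]=O(r(Z))$, Lemma A.1 bounds their total mean by $O(\sqrt{n/b})$. By (B1) their sum is also $O_*(\omega_n)$. Therefore

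$$V_1=\sum_jng_0(X_j)+O_*(\omega_n+1).$$

*Step* 4: *The remaining i.i.d. sum.* By (A.7) and Step 3, it remains to bound $\sum_j\rho(X_j)$, where

$$\rho(X)=\{\iota(Z)\bar s(t|Z)-s(t|Z)\}-\{ng_0(X)-\chi(X)\}.$$

This function is bounded. Since $Eg_0=E\chi=0$, Lemma A.1 gives $|E\rho|\lesssim a^2+q_n$. It also shows that the first bracket has $L_1$ norm $O(a+q_n)$.

For the second bracket, put $w=\iota f/\bar f$, which is bounded, and $z=Z+ax$. Then $ng_0(X)=\int K(x)w(z)\bar\chi(z,X)\,dx$. Where $w(z)>0$, we have $|\bar\chi(z,X)-\chi(X)|\lesssim a|x|+r(z)$. If $x$ is drawn from $K$ independently of $X$, then $z$ has density $\bar f$. Hence

$$E|ng_0-\chi|\lesssim a+\int wr\bar f+\int|w-1|\bar f\le a+Er(Z)+q_n+\int|f-\bar f|\lesssim a+q_n.$$

So $E\rho^2\lesssim a+q_n$, and (B1) yields

$$\sum_j\rho(X_j)=O_*\big(na^2+nq_n+\sqrt{n\ell(a+q_n)}+\ell\big).$$

This bound, the bound in (A.2) and $\omega_n$ are all $o(\sqrt n)$ by Assumptions 3.4 and 3.5. $\square$

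PROOF OF PROPOSITION 3.1. Take the times $k\tau/n$, $0\le k\le n$, and an $n^{-4}$-net of $\mathcal H_n$ of polynomial size. Since $|\psi_{t,\eta}-\psi_{t,\eta^*}|\lesssim n^{-1/2}$, (B1) gives $(\mathbf P_n-\mathbf P)(\psi_{t,\eta}-\psi_{t,\eta^*})=O_*(\ell/n)$. Together with Lemma A.2 and the union bound, this proves (3.1) uniformly on the grid. The same union bound makes (A.2) and (A.4) hold at all points of the net.

Next, move $\eta$ from a point of the net by at most $n^{-4}$. Each $K_{ij}$ changes by $O(n^{-4}/a)=O(n^{-3})$. For $i$ in the set $\mathcal I$ of that point, (A.4) shows that each of the at most $n$ factors of $\hat s_i$ changes by $O(n^{-2})$. These factors lie in $[0,1]$, so $\hat s_i$ changes by $O(1/n)$. By (A.2), the other subjects change $\hat S_n$ by $o_p(n^{-1/2})$, uniformly. As $\Psi$ is Lipschitz, (3.1) extends to all of $\mathcal H_n$.

Finally, for $t\le t'\le t+\epsilon^2$,

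$$|\psi_{t',\eta^*}-\psi_{t,\eta^*}|\lesssim\epsilon^2+N(t+\epsilon^2)-N(t),$$

and the right-hand side has $L_2$ norm $O(\epsilon)$. The class $\{\psi_{t,\eta^*}:t\le\tau\}$ is thus covered by $O(\epsilon^{-2})$ brackets of $L_2$ size $O(\epsilon)$. A class with a finite bracketing entropy integral is Donsker [van der Vaart (1998), Theorem 19.5]. By asymptotic equicontinuity and the Lipschitz property of $\Psi$, the right-hand side of (3.1) varies by $o_p(n^{-1/2})$ between consecutive grid times, uniformly. The left-hand side is monotone in $t$, so (3.1) holds for all $t$. $\square$

PROOF OF THEOREM 3.2. By Theorem 3.1, the probability that $\hat\eta\in\mathcal H_n$ can be made arbitrarily close to one by taking $\kappa$ large. Hence (3.1) holds with $\eta=\hat\eta$. By Lemma 3.1, $\Psi(t,\eta^*)=S(t)$. Assumption 3.2 and dominated convergence give

$$\int_0^\tau E\big|h_\eta(u|Z_\eta)-h_{\eta^*}(u|Z_{\eta^*})-\dot h(u,L)'(\eta-\eta^*)\big|\,du=o(|\eta-\eta^*|).$$

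Therefore, uniformly in $t$,

$$\Psi(t,\hat\eta)=S(t)+\dot\Psi(t)'(\hat\eta-\eta^*)+o_p(n^{-1/2}).$$

Substituting Theorem 3.1 gives the stated expansion. The class $\{\mathcal A_t\}$ is Donsker, since it is obtained from $\{\psi_{t,\eta^*}\}$ by adding bounded linear combinations of $1$ and the coordinates of $\varphi$. Weak convergence follows. $\square$

## REFERENCES

ARCONES, M. A. and GINÉ, E. (1993). Limit theorems for $U$-processes. *Ann. Probab.* **21** 1494–1542.

BERAN, R. (1981). Nonparametric regression with randomly censored survival data. Technical report, Univ. California, Berkeley.

CHENG, P. E. (1989). Nonparametric estimation of survival curve under dependent censorship. *J. Statist. Plann. Inference* **23** 181–191.

DABROWSKA, D. M. (1987). Non-parametric regression with censored survival time data. *Scand. J. Statist.* **14** 181–197.

GILL, R. D. and JOHANSEN, S. (1990). A survey of product-integration with a view toward application in survival analysis. *Ann. Statist.* **18** 1501–1555.

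LIN, D. Y. and WEI, L. J. (1989). The robust inference for the Cox proportional hazards model. *J. Amer. Statist. Assoc.* **84** 1074–1078.

LIN, Z. and HAN, F. (2022). On regression-adjusted imputation estimators of the average treatment effect. arXiv:2212.05424.

LOPEZ, O., PATILEA, V. and VAN KEILEGOM, I. (2013). Single index regression models in the presence of censoring depending on the covariates. *Bernoulli* **19** 721–747.

MAMMEN, E. and NIELSEN, J. P. (2007). A general approach to the predictability issue in survival analysis with applications. *Biometrika* **94** 873–892.

MCKEAGUE, I. W. and UTIKAL, K. J. (1990). Inference for a nonlinear counting process regression model. *Ann. Statist.* **18** 1172–1187.

POWELL, J. L., STOCK, J. H. and STOKER, T. M. (1989). Semiparametric estimation of index coefficients. *Econometrica* **57** 1403–1430.

STRUTHERS, C. A. and KALBFLEISCH, J. D. (1986). Misspecified proportional hazard models. *Biometrika* **73** 363–369.

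VAN DE GEER, S. (1995). Exponential inequalities for martingales, with application to maximum likelihood estimation for counting processes. *Ann. Statist.* **23** 1779–1801.

VAN DER LAAN, M. J. and ROBINS, J. M. (2003). *Unified Methods for Censored Longitudinal Data and Causality.* Springer, New York.

VAN DER VAART, A. W. (1998). *Asymptotic Statistics.* Cambridge Univ. Press.

VAN KEILEGOM, I. (2004). A note on the nonparametric estimation of the bivariate distribution under dependent censoring. *J. Nonparametr. Stat.* **16** 659–670.

ZENG, D. (2004). Estimating marginal survival function by adjusting for dependent censoring using many covariates. *Ann. Statist.* **32** 1533–1555.
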